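\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corone}{Corollary 1}
\newtheorem*{cortwo}{Corollary 2}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\res}{\!\restriction}

\title[A zero-two law and Lebesgue spectrum]{A zero-two law and Lebesgue spectrum\\ in noncommutative dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arveson bounded the distance between the past and future states of an interaction from below in terms of their eigenvalue lists. We compute this distance: it is $0$ if the underlying unitary group has an eigenvector, and $2$ otherwise. The dichotomy extends to arbitrary histories, where no normal invariant states are assumed. We also determine the unitary group of every history. It has Lebesgue spectrum of infinite multiplicity, together with at most one simple eigenvalue. The proof of the last assertion rests on a dimension-free trace norm inequality for commuting copies of the $2\times2$ matrices.
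\end{abstract}

\maketitle

\section*{Introduction, summary of results}

This paper is about the causal dynamical systems introduced by Arveson in \cite{Int}. Let $U=\{U_t:t\in\R\}$ be a strongly continuous unitary group on a separable infinite-dimensional Hilbert space $H$, and let $M\subseteq\B(H)$ be a type $I$ subfactor. Write $\gamma_t(X)=U_tXU_t^*$ and $M_t=\gamma_t(M)$. The pair $(U,M)$ is a {\bf history} if the factors $M_t$ increase with $t$ and
\begin{equation}\label{hist}
\Big(\bigcup_tM_t\Big)''=\B(H),\qquad \bigcap_tM_t=\C\one .
\end{equation}
The {\bf local algebras} are the type $I$ factors $\A_{[s,t]}=M_t\cap M_s'$. They satisfy $\gamma_t(\A_I)=\A_{I+t}$, and $\A_{[r,t]}=\A_{[r,s]}\otimes\A_{[s,t]}$ for $r<s<t$. The norm closure of their union is a strongly dense $C^*$-subalgebra $\A$ of $\B(H)$.

The maps $\alpha^-_t=\gamma_{-t}\res_M$ and $\alpha^+_t=\gamma_t\res_{M'}$, $t\ge0$, form two pure $E_0$-semigroups. By \cite[Proposition 1.1]{Pure}, any two normal states $\rho_1,\rho_2$ of the relevant factor therefore satisfy
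\begin{equation}\label{pure}
\lim_{t\to\infty}\|\rho_1\circ\alpha^\pm_t-\rho_2\circ\alpha^\pm_t\|=0 .
\end{equation}
In particular each of $\alpha^-$, $\alpha^+$ has at most one normal invariant state. When both have one, the history is an {\bf interaction}, and the two states are denoted $\omega_-$, $\omega_+$. There are then unique $\gamma$-invariant states $\bar\omega_-$, $\bar\omega_+$ of $\A$ that agree with $\omega_-$, $\omega_+$ on the local algebras contained in $M$, $M'$ respectively. They are normal on every local algebra, and
\begin{equation}\label{limits}
\bar\omega_\pm(X)=\lim_{t\to\pm\infty}\rho(\gamma_t(X)),\qquad X\in\A,
\end{equation}
for every normal state $\rho$ of $\B(H)$ \cite[Propositions 0.6 and 0.8]{Int}. The interaction is {\bf trivial} if $\bar\omega_-=\bar\omega_+$.

For a normal state $\omega$ of a type $I$ factor, let $\Lambda(\omega)\in\ell^1$ be the decreasing list of eigenvalues of its density operator. The main theorem of \cite{Int} is the interaction inequality
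\begin{equation}\label{arv}
\|\bar\omega_--\bar\omega_+\|\ge
\|\Lambda(\omega_-\otimes\omega_-)-\Lambda(\omega_+\otimes\omega_+)\| .
\end{equation}
Arveson deduced that an interaction with $\Lambda(\omega_-)\ne\Lambda(\omega_+)$ is nontrivial, and that the left side of \eqref{arv} can exceed $2-\epsilon$ for any $\epsilon>0$. Later accounts of the theory are in \cite{Four} and \cite{Book}. We know of no subsequent improvement of \eqref{arv}.

This leaves three questions. What is the value of the left side of \eqref{arv}? What can be said about histories that are not interactions? And which groups $U$ occur? We answer all three.

For a general history the states $\bar\omega_\pm$ are not available, but one can still compare the last $t$ units of the past with the first $t$ units of the future. For normal states $\rho,\sigma$ of $\B(H)$ and $t>0$, put
\begin{equation}\label{dt}
d_t(\rho,\sigma)=\|(\rho\circ\gamma_{-t}-\sigma)\res_{\A_{[0,t]}}\|
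=\|(\rho-\sigma\circ\gamma_t)\res_{\A_{[-t,0]}}\| .
\end{equation}
By an eigenvector of $U$ we mean a common eigenvector of all the $U_t$.

\begin{thmA}
For every history $(U,M)$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $U$ has an eigenvector. In this case $(U,M)$ is a trivial interaction, $\Lambda(\omega_-)=\Lambda(\omega_+)$, and the vector state $\omega$ of the eigenvector satisfies $d_t(\omega,\omega)=0$ for all $t$.
\item[(ii)] $\lim_{t\to\infty}d_t(\rho,\sigma)=2$ for all normal states $\rho$, $\sigma$ of $\B(H)$.
\end{enumerate}
\end{thmA}

\begin{corone}
For every interaction,
$$
\|\bar\omega_--\bar\omega_+\|=
\begin{cases}0&\text{if $U$ has an eigenvector,}\\ 2&\text{otherwise.}\end{cases}
$$
In particular $\|\bar\omega_--\bar\omega_+\|=2$ whenever $\Lambda(\omega_-)\ne\Lambda(\omega_+)$.
\end{corone}

\begin{remarks}
These results are proved in section 1, without using \eqref{arv}. The right side of \eqref{arv} vanishes when $\Lambda(\omega_-)=\Lambda(\omega_+)$. It is always less than $2$, because both lists begin with a positive term. Thus Corollary 1 implies \eqref{arv}, and shows that it is strict for every nontrivial interaction.

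For interactions, the fact that only the values $0$ and $2$ occur can also be obtained by checking that $\bar\omega_\pm$ are ergodic and applying the classical theory of asymptotically abelian systems \cite[section 4.3]{BR}. That an invariant normal state of $\B(H)$ forces triviality was observed in \cite{Int}. Theorem A supplies the converse and removes the hypothesis that $\omega_\pm$ exist.
\end{remarks}

The alternative in Theorem A turns out to determine the dynamics completely.

\begin{thmB}
Let $(U,M)$ be a history, and let $H_0$ be the closed span of the eigenvectors of $U$. Then $\dim H_0\le1$, and the restriction of $U$ to $H_0^\perp$ is unitarily equivalent to the translation group on $L^2(\R)\otimes\ell^2$.
\end{thmB}

\begin{cortwo}
The automorphism groups $\gamma$ of histories fall into exactly two conjugacy classes, corresponding to (i) and (ii) of Theorem A. Alternative (ii) holds if and only if there is a self-adjoint operator $\tau$ with $U_t\tau U_t^*=\tau+t\one$ for all $t\in\R$.
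\end{cortwo}

\begin{remarks}
Theorem B is proved in sections 3 and 4. Its classical model is Sinai's theorem that Kolmogorov flows have countable Lebesgue spectrum \cite{Sinai}. There are noncommutative versions due to Emch \cite{Emch} and, for Kolmogorov states of spin chains, to Mohari \cite{Moh}. Those results use an invariant vector $\Omega$ for which the subspaces $[M_t\Omega]$ shrink to $\C\Omega$ as $t\to-\infty$. In case (ii) there is no invariant vector. In case (i) these subspaces need not shrink, since they all equal $H$ when $\omega_+$ is faithful.
\end{remarks}

We use instead the following inequality, which has nothing to do with dynamics. If $\pi$ is a unital $*$-representation of $M_2(\C)$ on a Hilbert space $H$, an {\bf intertwiner} for $\pi$ is an operator $X:\C^2\to H$ with $\pi(a)X=Xa$ for all $a\in M_2(\C)$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $[X_1,\dots,X_n]$ for the row operator with entries $X_j$.

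\begin{thmC}
Let $\pi_1,\dots,\pi_n$ be mutually commuting unital $*$-representations of $M_2(\C)$ on a Hilbert space, and let $X_j$ be an intertwiner for $\pi_j$. Then
$$
\|X_1\|_2+\dots+\|X_n\|_2\le2\,\|[X_1,\dots,X_n]\|_1 .
$$
\end{thmC}

\begin{remarks}
Theorem C is proved in section 2. For isometries $X_j$ it says that the row has trace norm at least $n/\sqrt2$; without commutativity the trace norm can be $2\sqrt n$. It is an analytic relative of Bondy's theorem \cite{Bondy} that a subset of the cube $\{0,1\}^n$ containing an edge in every direction has more than $n$ points. Taking for $X_j$ the map that inserts a vector in the $j$th place of $e_1\otimes\dots\otimes e_1$, one gets trace norm $n+\sqrt n$. So the best constant is at least $\sqrt2$. We have not determined it.
\end{remarks}

In section 5 we show that for nontrivial interactions with finitely nonzero eigenvalue lists, the class constructed in \cite{Int}, the distance between $\bar\omega_-$ and $\bar\omega_+$ on $\A_{[0,t]}$ tends to $2$ exponentially fast. We also give two examples which delimit Theorem A.

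\section{The zero-two law}

Fix a history $(U,M)$. Let $\A_-$ and $\A_+$ be the norm closures of $\bigcup_t\A_{[-t,0]}$ and $\bigcup_t\A_{[0,t]}$. The relative commutant of $\A_{[-t,0]}$ in $M$ is $M_{-t}$, and that of $\A_{[0,t]}$ in $M'$ is $M_t'$. Hence \eqref{hist} gives $\A_-''=M$ and $\A_+''=M'$.

Call a functional on $\A_\pm$ {\it normal} if it extends to a normal functional on $\A_\pm''$. There is a central projection $z_\pm\in\A_\pm^{**}$ such that the normal functionals are exactly those supported by $z_\pm$ \cite[section III.2]{Tak}. If $\phi$ is a state of $\A_\pm$, then $\phi(z_\pm\,\cdot\,)$ is the largest normal positive functional dominated by $\phi$. We call it the normal part of $\phi$. When it vanishes, $\phi$ is at distance $2$ from every normal state.

\begin{lemma}\label{L:trivial}
If $\liminf_{t\to\infty}d_t(\rho,\sigma)<2$ for some normal states $\rho,\sigma$ of $\B(H)$, then $(U,M)$ is a trivial interaction.
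\end{lemma}

\begin{proof}
Choose $c<2$ and $t_n\to\infty$ with $d_{t_n}(\rho,\sigma)\le c$. Let $\phi$ be a weak$^*$ cluster point of the states $\rho\circ\gamma_{-t_n}$ of $\A$. If $X$ is local and $u$ is so large that $\gamma_{-u}(X)\in M$, then for every $s\in\R$
$$
\rho(\gamma_{-t}(\gamma_s(X)))-\rho(\gamma_{-t}(X))
=(\rho\circ\gamma_s-\rho)\big(\alpha^-_{t-u}(\gamma_{-u}(X))\big),\qquad t\ge u.
$$
This tends to $0$ by \eqref{pure}, so $\phi$ is $\gamma$-invariant.

Each $\A_{[0,t]}$ is contained in $\A_{[0,t_n]}$ for large $n$, so $\|(\phi-\sigma)\res_{\A_+}\|\le c$. The normal part $\nu$ of $\phi\res_{\A_+}$ is therefore nonzero. For $s\ge0$ the functional $\nu\circ\gamma_s$ on $\A_+$ is normal and dominated by $\phi$, hence by $\nu$. It has the same value as $\nu$ at $\one$, so it equals $\nu$. Thus $\omega_+=\nu/\nu(\one)$ extends to a normal $\alpha^+$-invariant state of $M'$.

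Interchanging past and future, and using the second expression in \eqref{dt}, we obtain in the same way a normal $\alpha^-$-invariant state $\omega_-$ of $M$. So $(U,M)$ is an interaction, and $\phi=\bar\omega_-$ by \eqref{limits}.

The inequality $\nu(\one)\bar\omega_+\le\bar\omega_-$ holds on $\A_+$, and by translation invariance it holds on $\A$. Restricting it to $\A_-$, we see that $\bar\omega_+\res_{\A_-}$ is normal. Its normal extension to $M$ is $\alpha^-$-invariant, so it is $\omega_-$. The invariant states $\bar\omega_\pm$ now agree on $\A_-$, hence on $\A$.
\end{proof}

The next argument is of a kind familiar from work on the split property, going back to \cite{Buch}.

\begin{lemma}\label{L:eigen}
If $(U,M)$ is a trivial interaction, then $U$ has an eigenvector.
\end{lemma}

\begin{proof}
Let $\pi$ be the GNS representation of $\A$ for the state $\bar\omega=\bar\omega_-=\bar\omega_+$, with cyclic vector $v$. The vectors $\pi(X)v$ with $X$ local are dense, and each defines a normal functional on every $\A_I$. So $\pi$ is normal on every $\A_I$. It follows that $\pi(\A_-)$ and $\pi(\A_+)$ together generate $\pi(\A)''$.

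The image of $z_\pm$ under the normal extension of $\pi$ to $\A_\pm^{**}$ is a central projection of $\pi(\A_\pm)''$. It commutes with both $\pi(\A_-)$ and $\pi(\A_+)$, hence with $\pi(\A)$. It fixes $v$, because $\bar\omega\res_{\A_\pm}$ is normal. So it is the identity. Consequently the restrictions of $\pi$ to $\A_-$ and $\A_+$ extend to commuting normal representations of $M$ and $M'$.

As these factors are of type $I$, the two representations combine to a normal representation of $M\otimes M'=\B(H)$. It agrees with $\pi$ on each $\A_{[-t,t]}$, since both are normal there. Thus $\bar\omega$ extends to a normal state of $\B(H)$, which is $\gamma$-invariant because $\A$ is weak$^*$-dense. Its density operator commutes with $U$. Any eigenspace of that operator for a positive eigenvalue is finite dimensional and $U$-invariant, so it contains an eigenvector of $U$.
\end{proof}

\begin{proof}[Proof of Theorem A]
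If (ii) fails, Lemmas \ref{L:trivial} and \ref{L:eigen} provide an eigenvector. Conversely, let $\Omega$ be a unit eigenvector and $\omega$ its vector state. Then $\omega$ is $\gamma$-invariant, so $d_t(\omega,\omega)=0$ and (ii) fails. The restrictions of $\omega$ to $M$ and $M'$ are normal invariant states $\omega_\mp$, and $\bar\omega_-=\bar\omega_+=\omega\res_\A$. Both eigenvalue lists consist of the squared Schmidt coefficients of $\Omega$ relative to $\B(H)=M\otimes M'$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Take $\rho=\sigma=\omega_-\otimes\omega_+$. Then
$$
d_t(\rho,\sigma)=\|(\bar\omega_--\bar\omega_+)\res_{\A_{[0,t]}}\|
=\|(\bar\omega_--\bar\omega_+)\res_{\A_{[-t/2,t/2]}}\|,
$$
which increases to $\|\bar\omega_--\bar\omega_+\|$. Now apply Theorem A.
\end{proof}

\section{An inequality for commuting matrix algebras}

In this section $\pi_1,\dots,\pi_n$ are mutually commuting unital $*$-representations of $M_2(\C)$ on a Hilbert space $H$. We derive Theorem C from an extremal problem.

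Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $\mathcal P$ be the set of the six projections $(\one\pm\sigma_i)/2$. Their sum is $3\cdot\one$. For positive $A,B\in M_2(\C)$, put $a_i=\tr(A\sigma_i)$ and $b_i=\tr(B\sigma_i)$. The vectors $a,b\in\R^3$ have lengths at most $\tr A$ and $\tr B$, so
\begin{equation}\label{pauli}
\begin{aligned}
\sum_{p\in\mathcal P}\tr(Ap)\tr(B(\one-p))
&=\tfrac32\tr A\,\tr B-\tfrac12\,a\cdot b\\
&\ge\tr A\,\tr B .
\end{aligned}
\end{equation}

\begin{lemma}\label{L:extremal}
Let $H$ and $K$ be finite dimensional. Let $V:K\to H$ and $w_j:\C^2\to K$ be operators such that $\|w_j\|_2\le1$ and $Vw_j$ is an intertwiner for $\pi_j$, $1\le j\le n$. Then
$$
\sum_j\|Vw_j\|_2^2\le4\|V\|_2^2 .
$$
\end{lemma}

\begin{proof}
Call such a system $(V,w_1,\dots,w_n)$ admissible. The admissible systems with $\|V\|_2\le1$ form a compact set. Let $\Gamma$ be the maximum of $\sum_j\|Vw_j\|_2^2$ on it. By homogeneity every admissible system satisfies
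\begin{equation}\label{max}
\sum_j\|Vw_j\|_2^2\le\Gamma\|V\|_2^2 .
\end{equation}
We must show $\Gamma\le4$, and may assume $\Gamma>0$. Fix a maximizing system and put
$$
R=V^*V,\qquad P_j=w_jw_j^*,\qquad c_j=\|Vw_j\|_2^2=\tr(RP_j).
$$
Let $J=\{j:c_j>0\}$. We may take $w_j=0$ for $j\notin J$, and all sums over $j$ below are restricted to $J$. By maximality $\tr R=1$, and $\tr P_j=1$ for $j\in J$. We compare this system with two families of competitors.

First let $C$ be a self-adjoint operator on $K$ and let $x\in\R$. Apply \eqref{max} to $Ve^{xC}$ and $e^{-xC}w_j/\|e^{-xC}w_j\|_2$. This gives
$$
\sum_j\frac{c_j}{\tr(e^{-2xC}P_j)}\le\Gamma\tr(e^{2xC}R),
$$
with equality at $x=0$. The derivatives at $0$ must agree for every $C$, so $\sum_jc_jP_j=\Gamma R$. Fix $s\in J$, multiply by $P_s$ and take the trace. Since $\tr P_s^2\le1$, we get
\begin{equation}\label{overlap}
\sum_{j\ne s}c_j\tr(P_jP_s)\ge(\Gamma-1)c_s .
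\end{equation}

For the second family we give up the term $c_s$ in exchange for shortening the other $w_j$. Let $p\in\mathcal P$, put $V_p=\pi_s(p)V$, and let $q_p$ be the range projection of $w_s(\one-p)$. Since
$$
V_pw_s(\one-p)=Vw_s\,p(\one-p)=0,
$$
we have $V_pq_p=0$. For $j\ne s$ it follows that $V_p(\one-q_p)w_j=\pi_s(p)Vw_j$. This is an intertwiner for $\pi_j$, because $\pi_s$ and $\pi_j$ commute. Its squared Hilbert--Schmidt norm is $\tr(A_jp)$, where $A_j\ge0$ is the density matrix of the positive functional $a\mapsto\tr(w_j^*V^*\pi_s(a)Vw_j)$ on $M_2(\C)$. Note that $\tr A_j=c_j$.

Put $B_j=w_s^*P_jw_s\ge0$, so that $\tr B_j=\tr(P_jP_s)$, and put $b_{j,p}=\tr(B_j(\one-p))$. As $\|w_s\|\le1$ we have $q_p\ge w_s(\one-p)w_s^*$, and hence
$$
\|(\one-q_p)w_j\|_2^2=1-\tr(q_pP_j)\le1-b_{j,p}.
$$
So $V_p$ and the operators $(1+b_{j,p})^{1/2}(\one-q_p)w_j$, $j\in J\setminus\{s\}$, with zeros in the remaining places, form an admissible system. By \eqref{max},
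$$
\sum_{j\ne s}\tr(A_jp)\,(1+b_{j,p})\le\Gamma\|\pi_s(p)V\|_2^2 .
$$
Sum over $p\in\mathcal P$ and use \eqref{pauli} to obtain
$$
3(\Gamma-c_s)+\sum_{j\ne s}c_j\tr(P_jP_s)\le3\Gamma .
$$
With \eqref{overlap} this gives $(\Gamma-1)c_s\le3c_s$. Since $c_s>0$, we conclude that $\Gamma\le4$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The $\pi_j$ generate a finite dimensional $C^*$-algebra. Restricting to the invariant subspace generated by the ranges of the $X_j$, we may assume that $H$ is finite dimensional. We may also assume that no $X_j$ is zero.

Let $X=[X_1,\dots,X_n]=u|X|$ be the polar decomposition, with $K=\C^{2n}$. Put $V=u|X|^{1/2}$ and $[w_1,\dots,w_n]=|X|^{1/2}$. Then $Vw_j=X_j$ and $\|V\|_2^2=\sum_j\|w_j\|_2^2=\|X\|_1$. By the Schwarz inequality and Lemma \ref{L:extremal}, applied to the operators $w_j/\|w_j\|_2$,
$$
\Big(\sum_j\|X_j\|_2\Big)^2\le
\sum_j\frac{\|Vw_j\|_2^2}{\|w_j\|_2^2}\cdot\sum_j\|w_j\|_2^2\le4\|X\|_1^2 .\qedhere
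$$
\end{proof}

\section{The singular spectrum}

We return to a history $(U,M)$. For $t>0$ the factor $\A_{[0,t]}$ is not $\C\one$, since otherwise $M_{nt}=M$ for all $n\in\mathbb Z$, contrary to \eqref{hist}. It is isomorphic to the $n$th tensor power of $\A_{[0,t/n]}$ for every $n$, so it is of type $I_\infty$. In particular the local algebra of any nondegenerate interval contains unital copies of all matrix algebras.

For $T>0$ and an operator $X:\C^d\to H$, define
$$
N_T(X)=\limsup_{n\to\infty}\frac1n\,\big\|[U_TX,U_{2T}X,\dots,U_{nT}X]\big\|_1 .
$$
This is a seminorm, and $N_T(X)\le\|X\|_1$. If $x_1,\dots,x_d\in H$ are the columns of $X$, then $N_T(X)\le\sum_lN_T(x_l)\le\sum_l\|x_l\|$. Locality bounds $N_T$ from below, and spectral information bounds it from above.

\begin{lemma}\label{L:lower}
Let $I$ be an interval of length $T$. Let $\pi_1,\dots,\pi_r$ be mutually commuting unital $*$-homomorphisms of $M_2(\C)$ into $\A_I$, and let $X_i$ be an isometric intertwiner for $\pi_i$. Then $N_T([X_1,\dots,X_r])\ge r/\sqrt2$.
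\end{lemma}

\begin{proof}
The $nr$ representations $\gamma_{jT}\circ\pi_i$, $1\le j\le n$, mutually commute. They have intertwiners $U_{jT}X_i$ of Hilbert--Schmidt norm $\sqrt2$. Apply Theorem C.
\end{proof}

\begin{lemma}\label{L:upper}
\leavevmode
\begin{enumerate}
\item[(a)] If the spectral measure of $U_T$ at a vector $x$ is carried by a Borel subset $S$ of the unit circle, of normalized Lebesgue measure $|S|$, then $N_T(x)\le|S|^{1/2}\|x\|$.
\item[(b)] If there are vectors $v_1,\dots,v_m$ such that the range of $X$ lies in the closed span of $\{U_{jT}v_i:j\in\mathbb Z,\ i\le m\}$, then $N_T(X)\le m^{1/2}\|X\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By regularity of the spectral measure and continuity of $N_T$, we may assume that $S$ is compact. Multiplying the row $[U_Tx,\dots,U_{nT}x]$ on the right by the unitary Fourier matrix preserves its trace norm. The new columns are
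$$
x_\lambda=n^{-1/2}\sum_{j=1}^n\bar\lambda^jU_{jT}x,\qquad\lambda^n=1,
$$
and $\sum_\lambda\|x_\lambda\|^2=n\|x\|^2$. The open $\delta$-neighborhood $S_\delta$ of $S$ in the circle is a finite union of arcs, so it contains $n|S_\delta|+O(1)$ of the points $\lambda$. For the others, summing a geometric series gives $\|x_\lambda\|\le2\|x\|/(\delta\sqrt n)$. Hence the trace norm is at most
$$
\sum_\lambda\|x_\lambda\|\le\big(n|S_\delta|+O(1)\big)^{1/2}n^{1/2}\|x\|+O(\sqrt n).
$$
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$.

(b) By continuity we may assume that the columns of $X$ are linear combinations of the $U_{jT}v_i$ with $|j|\le j_0$. Then $[U_TX,\dots,U_{nT}X]$ has rank at most $m(n+2j_0)$ and Hilbert--Schmidt norm $n^{1/2}\|X\|_2$. Its trace norm is therefore at most $(mn(n+2j_0))^{1/2}\|X\|_2$.
\end{proof}

\begin{prop}\label{P:singular}
The space $H_s$ of vectors whose spectral measure for $U$ is singular with respect to Lebesgue measure has dimension at most one. Consequently $H_s=H_0$, and $U$ is absolutely continuous on $H_0^\perp$.
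\end{prop}

\begin{proof}
Suppose there is an isometry $Z:\C^2\to H_s$. The map $k\mapsto e^{ikT}$ takes null sets to null sets, so Lemma \ref{L:upper}(a) gives $N_T(Z)=0$ for every $T>0$.

Choose a unital $*$-homomorphism $\pi:M_2(\C)\to\A_{[0,1]}$ and an isometric intertwiner $X$ for it. Some unitary in $\B(H)$ carries $X$ to $Z$. By Kaplansky's density theorem the unitaries of the local algebras are strongly dense in the unitary group of $\B(H)$. So there are an interval $I\supseteq[0,1]$ and a unitary $u\in\A_I$ with $\|uX-Z\|_1<1/\sqrt2$. With $T$ the length of $I$, this gives $N_T(uX)<1/\sqrt2$. But $uX$ is an isometric intertwiner for $u\pi(\cdot)u^*$, contradicting Lemma \ref{L:lower}.

Finally, $H_s$ is $U$-invariant and contains $H_0$. Having dimension at most one, it equals $H_0$.
\end{proof}

\begin{remarks}
This proof uses only locality and irreducibility. It applies without change to the unitary implementing the shift in any irreducible covariant representation of the spin chain $\bigotimes_{\mathbb Z}M_2(\C)$.
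\end{remarks}

\section{Local clocks and spectral multiplicity}

Write $U_t=e^{itD}$, and let $E$ be the spectral measure of $D$. It remains to show that $D$ has infinite multiplicity at almost every point of $\R$. For this we need intertwiners as in Lemma \ref{L:lower} whose spectrum is concentrated within $O(1/T)$ of a prescribed point. We obtain them from a local observable that keeps exact time for a limited period.

That observable is a first passage time, as in the construction of cross sections of flows \cite{AK}. The idea of reading commuting local projections as a random set is due to Tsirelson \cite{Tsi} and Liebscher \cite{Lie}.

To find commuting projections we double the system. On $H\otimes H$ put $\beta_t=\gamma_t\otimes\gamma_t$ and $\mathcal D_I=\A_I\otimes\A_I$. A type $I$ subfactor $\N\subseteq\B(H)$ with matrix units $e_{ij}$ has a flip
$$
F(\N)=\sum_{i,j}e_{ij}\otimes e_{ji}\in\N\otimes\N .
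$$
This is a self-adjoint unitary that does not depend on the choice of matrix units. For commuting type $I$ factors one has $F(\N_1\vee\N_2)=F(\N_1)F(\N_2)$.

Set $h_t=F(M_t)=\beta_t(h_0)$, a strongly continuous function of $t$. For $s<t$, the operator $h_t$ is the product of the commuting symmetries $h_s$ and $F(\A_{[s,t]})$. So the $h_t$ generate an abelian von Neumann algebra $\mathcal C$, and
\begin{equation}\label{flip}
\one\ne h_sh_t=F(\A_{[s,t]})\in\mathcal D_{[s,t]},\qquad s<t .
\end{equation}
We shall use the fact that nonzero projections in mutually commuting type $I$ factors have nonzero product.

\begin{lemma}\label{L:marker}
There is a nonzero projection $p\in\mathcal C\cap\mathcal D_{[0,2]}$ whose translates $p_t=\beta_t(p)$ satisfy $\bigwedge_{t\in I}(\one-p_t)\ne0$ for every compact interval $I$.
\end{lemma}

\begin{proof}
By \eqref{flip}, the operator $A=\int_0^1(\one-h_uh_{u+1})\,du$ is a nonzero positive element of $\mathcal C\cap\mathcal D_{[0,2]}$. Let $\epsilon=\|A\|/2\le1$, and let $p$ be the spectral projection of $A$ for $(\epsilon,\infty)$.

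The positive operator
$$
(\one-h_0h_\delta)+\frac1\delta\int_0^\delta(\one-h_0h_u)\,du\in\mathcal C\cap\mathcal D_{[0,\delta]}
$$
tends strongly to $0$ with $\delta$. Fix $\delta\le1$ so small that its spectral projection $e$ for $[0,\epsilon/4]$ is nonzero. Since $\one-h_0h_\delta$ has spectrum in $\{0,2\}$, we have $h_0h_\delta e=e$.

For any $n$, the projection $G=\prod_{|j|\le n}\beta_{j\delta}(e)$ is nonzero. On its range, for $|j|\le n$,
$$
h_{j\delta}=h_0,\qquad\int_{j\delta}^{(j+1)\delta}(\one-h_0h_u)\,du\le\delta\epsilon/4 .
$$
Commuting symmetries satisfy $\one-h_uh_{u+1}\le(\one-h_0h_u)+(\one-h_0h_{u+1})$. So if $[t,t+2]\subseteq[-n\delta,n\delta]$, then on the range of $G$
$$
\beta_t(A)\le\int_t^{t+2}(\one-h_0h_u)\,du\le(2+2\delta)\epsilon/4\le\epsilon .
$$
Thus $p_tG=0$ for all these $t$, and $n$ was arbitrary.
\end{proof}

\begin{lemma}\label{L:clock}
For every $L\ge2$, the algebra $\A_{[-3L,9L]}$ contains a self-adjoint operator $Y$ with $\|Y\|\le2L$ and a nonzero projection $Q$ commuting with $Y$, such that $-2\le Y\le0$ on $QH$ and
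\begin{equation}\label{clock}
f(Y)U_y\xi=U_yf(Y+y)\xi,\qquad\xi\in QH,\quad|y|\le L,
\end{equation}
for every bounded Borel function $f$.
\end{lemma}

\begin{proof}
We first work in $\mathcal C$. The projection
$$
Q_0=p_0\bigwedge_{-3L\le t\le-2}(\one-p_t)
$$
is the product of nonzero projections in $\mathcal D_{[0,2]}$ and $\mathcal D_{[-3L,0]}$, so it is nonzero. Define a self-adjoint operator $Y_0$ by the left continuous spectral family
$$
\chi_{(-\infty,t)}(Y_0)=\bigvee_{-2L\le u<t}p_u\quad(t\le L),\qquad
\chi_{(-\infty,t)}(Y_0)=\one\quad(t>L).
$$
Then $-2L\le Y_0\le L$ and $Y_0\in\mathcal C\cap\mathcal D_{[-2L,2L]}$.

Let $|y|\le L$. The spectral projection of $\beta_{-y}(Y_0)-y$ for $(-\infty,t)$ is $\bigvee_{-2L-y\le u<t}p_u$ when $t\le L-y$, and is $\one$ otherwise. We have $-3L\le-2L-y\le-2$ and $L-y\ge0$. So the product of this projection with $Q_0$ is
$$
Q_0\bigvee_{-2<u<t}p_u\quad\text{for }t\le0,\qquad Q_0\quad\text{for }t>0 .
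$$
This does not depend on $y$. Hence $\beta_{-y}(Y_0)Q_0=(Y_0+y)Q_0$, and $-2\le Y_0\le0$ on the range of $Q_0$.

Now let $\iota:\mathcal D_{[-3L,3L]}\to\A_{[-3L,9L]}$ be the normal isomorphism given by $\iota(a\otimes b)=a\,\gamma_{6L}(b)$. For $|y|\le L$ it satisfies $\iota\circ\beta_y=\gamma_y\circ\iota$ on $\mathcal D_{[-2L,2L]}$. Put $Y=\iota(Y_0)$ and $Q=\iota(Q_0)$. Then $\gamma_{-y}(Y)Q=(Y+y)Q$. This says that the isometry $U_y\res_{QH}$ intertwines $(Y+y)\res_{QH}$ with $Y$, and \eqref{clock} follows.
\end{proof}

\begin{lemma}\label{L:frequency}
Let $k\in\R$, $r\ge1$ and $T\ge34$. There are $I$, $\pi_i$ and $X_i$ as in Lemma \ref{L:lower} such that every column $x$ of $[X_1,\dots,X_r]$ lies in the domain of $D$ and satisfies $\|(D-k)x\|\le34/T$.
\end{lemma}

\begin{proof}
Put $L=T/17$ and $I=[-3L,14L]$, and take $Y$, $Q$ from Lemma \ref{L:clock}. Choose a unital $*$-homomorphism $\theta:M_2(\C)^{\otimes r}\to\A_{[11L,12L]}$. For $|y|\le2L$ the operators $\gamma_y(\theta(a))$ lie in $\A_{[9L,14L]}$, which commutes with $Y$ and $Q$. Define
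$$
\pi(a)=\lim\sum_j\gamma_{y_j}(\theta(a))\,\chi_{\Delta_j}(Y),
$$
where $\{\Delta_j\}$ is a partition of $[-2L,2L]$ into intervals, $y_j\in\Delta_j$, and the mesh tends to $0$. On vectors that are elementary tensors for the factorization $M_{9L}\otimes M_{9L}'$, the limit exists by strong continuity of $y\mapsto\gamma_y(\theta(a))$. Each sum is a unital $*$-homomorphism in $a$, so the sums are bounded and converge strongly. Thus $\pi$ is a unital $*$-homomorphism into $\A_I$, and its range commutes with $Y$ and $Q$.

For $\xi\in QH$ and $|y|\le L$, formula \eqref{clock} gives
$$
\sum_j\gamma_{y_j}(\theta(a))\chi_{\Delta_j}(Y)U_y\xi
=U_y\sum_j\gamma_{y_j-y}(\theta(a))\chi_{\Delta_j-y}(Y)\xi .
$$
Because $-2\le Y\le0$ on $QH$, the sum on the right converges to $\pi(a)\xi$. Hence
\begin{equation}\label{commute}
\pi(a)U_y\xi=U_y\pi(a)\xi,\qquad\xi\in QH,\quad|y|\le L .
\end{equation}

For $f\in L^2(-L,L)$ and $\lambda\in\R$ write $U(f,\lambda)=\int_{-L}^Le^{-i\lambda y}f(y)U_y\,dy$. Let $g(y)=\cos(\pi y/2L)$. Then $\|g'\|_2<(2/L)\|g\|_2$. Since $g(\pm L)=0$, integration by parts shows that the range of $U(g,\lambda)$ lies in the domain of $D$, and
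\begin{equation}\label{parts}
(D-\lambda)U(g,\lambda)=i\,U(g',\lambda).
\end{equation}

The map $a\mapsto Q\pi(a)$ is a nonzero representation of a simple algebra. So we can choose a nonzero vector $\xi$ in the range of $Q\pi(e_{11}\otimes\dots\otimes e_{11})$. By Plancherel's theorem, $\int\|U(f,\lambda)\xi\|^2d\lambda=2\pi\|f\|_2^2\|\xi\|^2$. Hence there is a $\lambda$ with
$$
\|U(g',\lambda)\xi\|<(2/L)\|U(g,\lambda)\xi\| .
$$

The clock lets us move $\lambda$ to $k$. Put $\eta=e^{i(\lambda-k)Y}\xi$, which lies in the range of the same projection. By \eqref{clock}, $U(f,k)\eta=e^{i(\lambda-k)Y}U(f,\lambda)\xi$ for every $f$. After rescaling $\xi$, we may therefore assume that $\zeta=U(g,k)\eta$ is a unit vector and $\|U(g',k)\eta\|\le2/L$. By \eqref{commute} and \eqref{parts},
$$
\pi(a)\zeta=U(g,k)\pi(a)\eta,\qquad(D-k)\pi(a)\zeta=i\,\pi(a)U(g',k)\eta .
$$
Thus $\|(D-k)\pi(a)\zeta\|\le34/T$ whenever $\|a\|\le1$.

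Let $\pi_i$ be the restriction of $\pi$ to the $i$th tensor factor. Then $\pi_i(e_{11})\zeta=\zeta$, so $X_i=[\zeta,\pi_i(e_{21})\zeta]$ is an isometric intertwiner for $\pi_i$. Its columns satisfy the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{P:singular}, $\dim H_0\le1$ and $D$ is absolutely continuous on $H_0^\perp$. Suppose its multiplicity function there is not infinite almost everywhere on $\R$. Then there are an integer $m\ge1$ and a Borel set $\Sigma$ of positive Lebesgue measure such that $E(\Sigma)H$ is generated under $U$ by $m$ vectors. This includes the possibility $E(\Sigma)=0$.

Let $k$ be a point of density of $\Sigma$, and put $J=[k-100\pi/T,\,k+100\pi/T)$. The image of $J\setminus\Sigma$ under $\lambda\mapsto e^{i\lambda T}$ has normalized measure at most $T|J\setminus\Sigma|/2\pi$, which tends to $0$ as $T\to\infty$. Fix $T\ge34$ so large that this quantity is at most $18^{-2}$.

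For any $r$, let $X=[X_1,\dots,X_r]$ be given by Lemma \ref{L:frequency}. It has $2r$ columns, all unit vectors. We split $X$ into three spectral parts. Each column $x$ satisfies $\|E(\R\setminus J)x\|\le34/(100\pi)<1/9$, so
$$
N_T(E(\R\setminus J)X)\le2r/9 .
$$
By Lemma \ref{L:upper}(a) and the choice of $T$,
$$
N_T(E(J\setminus\Sigma)X)\le r/9 .
$$
The interval $J$ is the union of $100$ half-open intervals of length $2\pi/T$. On the spectral subspace of each of these, $D$ is a Borel function of $U_T$. So $E(J\cap\Sigma)H$ is generated by $100m$ vectors under the integer powers of $U_T$, and Lemma \ref{L:upper}(b) gives
$$
N_T(E(J\cap\Sigma)X)\le(200mr)^{1/2}.
$$
Adding these estimates and using Lemma \ref{L:lower}, we obtain $r/\sqrt2\le r/3+(200mr)^{1/2}$. This is false for large $r$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
Multiplying $U$ by a character of $\R$ does not change $\gamma$, and the translation group multiplied by a character is unitarily equivalent to itself. By Theorem B, the conjugacy class of $\gamma$ therefore depends only on whether $U$ has an eigenvector. The two classes differ, since exactly one of them has an invariant normal state. Both occur, by the examples in section 5.

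In case (ii), $U$ is a translation group, and we can take for $\tau$ the position operator with the appropriate sign. Conversely, if $\tau$ exists then $U$ has no eigenvector, for the distribution of $\tau$ in its vector state would be a translation invariant probability measure on $\R$.
\end{proof}

\section{Rates of convergence and examples}

\begin{prop}\label{P:rate}
Let $(U,M)$ be a nontrivial interaction for which $\Lambda(\omega_-)$ and $\Lambda(\omega_+)$ have only finitely many nonzero terms. Then there are constants $C,\kappa>0$ such that
$$
\|(\bar\omega_--\bar\omega_+)\res_{\A_{[0,t]}}\|\ge2-Ce^{-\kappa t},\qquad t>0 .
$$
\end{prop}

\begin{proof}
Let $P_-\in M$ and $P_+\in M'$ be the support projections of $\omega_-$ and $\omega_+$. Their product $P$ has finite rank in $\B(H)$. Invariance of $\omega_\pm$ gives $\gamma_t(P_-)\le P_-$ and $\gamma_t(P_+)\ge P_+$ for $t\ge0$. Hence $P_-U_tP=U_tP$ and $PU_tP_+=PU_t$, so $Z_t=PU_tP$, $t\ge0$, is a semigroup on the finite dimensional space $PH$. It tends to $0$ by Theorems A and B and the Riemann--Lebesgue lemma. Therefore it tends to $0$ exponentially fast.

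Factor $H=H_1\otimes H_2\otimes H_3$ according to the factors $M$, $\A_{[0,t]}$, $M_t'$. Write $\gamma_t(P_-)=q_-\otimes\one$ and $P_+=\one\otimes q_+$, and let $\tilde q_\pm$ be the partial traces of $q_\pm$ on $H_2$. The density operators $R_\pm$ of $\bar\omega_\pm\res_{\A_{[0,t]}}$ satisfy $R_\pm\le\tilde q_\pm$. Since $P\gamma_t(P)=P_+\gamma_t(P_-)$,
$$
\tr(R_+R_-)\le\tr(\tilde q_+\tilde q_-)=\|P_+\gamma_t(P_-)\|_2^2=\|Z_t\|_2^2 .
$$

Let $r$ be the number of nonzero terms of $\Lambda(\omega_+)$. The projection $q_+$ has rank $r$. Because $P_+\le\gamma_t(P_+)$, its range lies in the tensor product of $H_2$ with an $r$-dimensional subspace of $H_3$. So $R_+$ has rank at most $r^2$, and
$$
\tr(R_+^{1/2}R_-^{1/2})\le r\,\|R_+^{1/2}R_-^{1/2}\|_2\le r\|Z_t\|_2 .
$$
The Powers--St{\o}rmer inequality $\|R_+-R_-\|_1\ge\|R_+^{1/2}-R_-^{1/2}\|_2^2$ \cite{PS} now gives $\|R_+-R_-\|_1\ge2-2r\|Z_t\|_2$.
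\end{proof}

For the examples, let $H$ be the symmetric Fock space over $L^2(\R)$, with vacuum state $\rho$. Let $W(f)$ denote the Weyl operators, normalized by $\rho(W(f))=e^{-\|f\|^2/2}$. Let $M$ be the factor generated by the $W(f)$ with $f$ supported in $(-\infty,0]$. Write $S_tf(s)=f(s-t)$, and let $\Gamma(S_t)$ be the second quantization of $S_t$.

Suppose $h$ is a bounded real function vanishing on $(-\infty,0]$, such that $t\mapsto S_th-h$ is a continuous map into $L^2(\R)$. Then
$$
U_t=W(S_th-h)\,\Gamma(S_t)
$$
is a unitary group, and $M_t$ is the factor belonging to $(-\infty,t]$. So $(U,M)$ is a history. On $\A_{[0,t]}$ the state $\rho\circ\gamma_{-t}$ is the coherent state of $-h\res_{[0,t]}$. The formula for the distance between two vector states gives
$$
d_t(\rho,\rho)=2\Big(1-\exp\Big(-\int_0^th(s)^2\,ds\Big)\Big)^{1/2}.
$$
For $h=0$ we are in case (i) of Theorem A.

Take $h(s)=1$ for $s>0$. The restrictions of $\rho$ to $M$ and $M'$ are invariant, so this is an interaction, and both eigenvalue lists are $\{1,0,0,\dots\}$. The right side of \eqref{arv} is $0$, while the left side is $2$. Thus the eigenvector criterion in Corollary 1 cannot be replaced by any condition on the eigenvalue lists.

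Take instead $h(s)=(1+s)^{-1/2}$ for $s>0$. Then $d_t(\rho,\rho)=2(t/(1+t))^{1/2}$, and the history is in case (ii). Indeed, in case (i) formula \eqref{limits} would make the limit of $\rho\circ\gamma_{-t}$ on $\A_+$ a normal state of $M'$. That limit is the coherent state of $-h$, which is not normal because $h\notin L^2$. On the other hand, $S_th\to0$ in $L^2(I)$ as $t\to\pm\infty$ for every compact interval $I$. So $\rho\circ\gamma_t$ has the same weak$^*$ limit on $\A$ in both directions of time. For general histories, then, Theorem A would be false if the growing intervals in \eqref{dt} were replaced by fixed ones.

\end{document}
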